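\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{constr}[thm]{Construction}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\prism}{{\mathbf{\Delta}}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\fN}{\mathfrak{N}}
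\newcommand{\fP}{\mathfrak{P}}
\newcommand{\pd}{\mathrm{pd}}
\newcommand{\hot}{\mathbin{\widehat{\otimes}}}
\newcommand{\MF}{\mathcal{MF}}
\newcommand{\MFa}{\mathcal{MF}^{\text{\rm tor-free}}_{[0,a]}}
\newcommand{\CR}{CR^{\wedge,\phi,\text{\rm tor-free}}_{[0,a]}}
\newcommand{\DivCR}{DivCR^{\wedge,\phi,\text{\rm tor-free}}_{[0,a]}}
\DeclareMathOperator{\Fil}{Fil}
\DeclareMathOperator{\Spf}{Spf}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\GL}{GL}

\title{Prismatic Frobenius crystals of small height and the category $\MF$: a proof by free resolutions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\X$ be a smooth $p$-adic formal scheme over the ring of integers of a $p$-adic field of arbitrary ramification. A theorem of W\"urthen identifies divided prismatic Frobenius crystals of height $a\leq p-2$ on $\X$ with a category $\MFa(\X)$ of relative Breuil modules, which need not be locally free. We give a short proof. The comparison is made over the Breuil--Kisin prism and its self-products. Morphisms descend by an induction on powers of $p$, and objects descend because they have resolutions by free Breuil--Kisin modules. The proof needs no categories of torsion objects, no descent from $A_{\mathrm{cris}}$ and no Galois representations.
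\end{abstract}

\tableofcontents

\section{Introduction}

Let $K$ be a complete discretely valued field of mixed characteristic $(0,p)$ with perfect residue field, where $p>2$, and let $\X$ be a smooth $p$-adic formal scheme over $\cO_K$. Crystalline $\Z_p$-local systems on the generic fiber $\X_K$ are classified by prismatic Frobenius crystals. Over a point this is due to Bhatt--Scholze \cite{BS2}, after earlier work of Kisin \cite{Kis}. The general case is due to Du--Liu--Moon--Shimizu \cite{DLMS} and Guo--Reinecke \cite{GR}. In higher dimensions one has to allow crystals that are not locally free.

For Hodge--Tate weights in $\{0,\dots,p-2\}$ there is an older description, by filtered crystals with a divided Frobenius. It was introduced for unramified $K$ by Fontaine--Laffaille \cite{FL} and Faltings \cite{Fa1}, and for ramified $K$ by Faltings \cite{Fa2} and Breuil \cite{Br}. Liu \cite{Liu} showed that Breuil's modules account for all lattices in this range. W\"urthen \cite{W} defined a version of Breuil's category over $\X$ and compared it with the prismatic theory. The purpose of this paper is to give a simpler proof of his main theorem.

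\begin{thm}[{\cite[Theorem 5.1.2]{W}}; Theorem \ref{main} below]
Let $0\leq a\leq p-2$. There are canonical equivalences of categories
\[\DivCR(\X)\simeq \CR(\X)\xrightarrow{\ \sim\ }\MFa(\X).\]
\end{thm}

The first two categories consist of the divided and of the completed prismatic $F$-crystals of height $a$. All three are defined below. Two of the conditions in \cite{W}, taken literally, would exclude the object attached to $\Z_p(1)$. We read them so that this object is included, and we understand flatness over Breuil's ring in the $p$-complete sense. Remarks \ref{reading1} and \ref{reading2} explain these conventions.

The proof in \cite{W} describes both sides by filtered descent data on quasi-regular semiperfectoid covers. It then compares modules over $A_{\mathrm{inf}}$ and $A_{\mathrm{cris}}$, first modulo $p$, then modulo $p^n$ by means of an inverse system of Frobenius pullbacks, and finally in the limit. We work instead with the noetherian Breuil--Kisin prism $A$ and its PD-envelope $D$. The argument rests on two facts: $D=A+J^{[p]}$, and the divided Frobenius of a module $M$ maps $J^{[p]}M$ into $pM$. It has three steps.
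\begin{enumerate}
\item Base change to the PD-envelope is fully faithful over every prism flat over $A$. Indeed, if a morphism preserves the prismatic modules modulo $p^j$, then applying Frobenius shows that it does so modulo $p^{j+1}$.
\item Every Breuil module is a quotient of one that comes from a \emph{free} Breuil--Kisin module, and the kernel is again a Breuil module. By step 1 the resulting resolution descends to $A$, and its cokernel is the required Breuil--Kisin module.
\item Griffiths transversality says that the Taylor isomorphism is filtered over the PD-envelope of the self-product $A^{(1)}$. By step 1 it descends to a prismatic stratification.
\end{enumerate}
Filtrations only occur over PD-envelopes of principal ideals, where they are compatible with ordinary flat base change. So we never need product filtrations or base change for the Nygaard filtration. The quasi-syntomic site is used only to unwind the definition of a divided crystal. No result of \cite{W} is used.

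As in \cite{W}, combining the theorem with \cite{DLMS} gives the following.

\begin{cor}\label{cor-intro}
For $a\leq p-2$, the category $\MFa(\X)$ is equivalent to the category of crystalline $\Z_p$-local systems on $\X_K$ with Hodge--Tate weights in $\{0,\dots,a\}$.
\end{cor}

Several of our ingredients have precedents. For projective modules, the comparison over $A$ and $D$ is due in various settings to Caruso--Liu \cite[Theorem 2.2.1]{CL}, Kim \cite[Proposition 6.3]{Kim} and Cais--Lau \cite[\S 2.3]{CaLa}. The approximation in step 2 is that of Caruso--Liu, carried out with generators in place of a basis. Kisin presents torsion Breuil--Kisin modules as quotients of free ones in \cite[\S 2.3]{Kis}. The idea that Frobenius forces a Taylor isomorphism to be defined over $A^{(1)}$ appears, with $p$ inverted, in \cite{DL} and \cite[\S 4.1]{DLMS}. Our proof of Griffiths transversality is a form of the connection with a simple pole along $E$ from \cite[\S 1.2]{Kis} and \cite[\S 7]{BS2}.

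Since \cite{W}, the unramified case has been treated in terms of Fontaine--Laffaille modules by Hokaj \cite{Ho} and Imai--Kato--Youcis \cite{IKY}; see also \cite{TVX}. Diaz-Wahl \cite{DW} treats small semistable rings when $a$ times the ramification index is less than $p-1$, in which case the modules are projective. He uses Galois representations and a purity theorem, and announces an extension to arbitrary ramification by way of torsion objects.

Section \ref{sec-prel} collects standard facts. Sections \ref{sec-MF} and \ref{sec-div} introduce the categories and identify divided with completed $F$-crystals. Section \ref{sec-main} contains the comparison with $\MF$.

\section{Preliminaries}\label{sec-prel}

\subsection{Notation}

Fix $0\leq a\leq p-2$. Let $k$ be the residue field of $K$, let $\pi$ be a uniformizer with Eisenstein polynomial $E$, and put $\fS=W(k)[[u]]$. Breuil's ring $\cS\supset\fS$ is the $p$-adic completion of $\fS[E^m/m!:m\geq 0]$. The element $c=\phi(E)/p$ is a unit of $\cS$.

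A \emph{chart} is a connected affine open $\Spf R\subset\X$ with \'etale coordinates $t_1,\dots,t_n\in R^\times$. Then $R=R_0\otimes_{W(k)}\cO_K$, where $R_0$ has the same coordinates over $W(k)$. We put $A=R_0[[u]]$ and $t_0=u$, and we also refer to $A$ as the chart. The ring $A$ is noetherian, $(p,E)$-complete and flat over $\fS$, and $A/E=R$. The Frobenius lift with $\phi(t_i)=t_i^p$ is faithfully flat \cite[\S 2.1]{DLMS}. We use two facts from commutative algebra.

\begin{itemize}
\item[(A1)] A finite $A$-module $N$ is $\fS$-flat if and only if $\Tor_1^{\fS}(N,k)=0$, if and only if $(p,E)$ is a regular sequence on $N$ (in either order). This is the local flatness criterion \cite[Theorem 22.3]{Mat}. Since $\phi(E)\equiv E^p$ modulo $p$, it follows that $N$ is $\fS$-flat if and only if $\phi^*N$ is.
\item[(A2)] A $(p,E)$-adically complete and $(p,E)$-completely (faithfully) flat $A$-algebra $B$ is (faithfully) flat, and $N\otimes_AB$ is complete for every finite $A$-module $N$ \cite[Tag 0912]{St}.
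\end{itemize}

\subsection{Preliminaries on the prismatic site}\label{sec-pris}

Let $\X_\prism$ be the site of bounded prisms over $\X$. A \emph{completed crystal} $\cM$ assigns to each $(B,I)\in\X_\prism$ a finitely generated $(p,I)$-adically complete $B$-module, compatibly with completed base change. Such modules satisfy flat descent, as one sees modulo the powers of $(p,I)$.

Every prism over a chart $\Spf R$ has a cover that receives a map from $(A,E)$. The self-products $A^{(1)}$ and $A^{(2)}$ exist, and the projections from $A$ to them are flat \cite[\S 3.1]{DLMS}. Thus a completed crystal on $\Spf R$ is the same as a finite $A$-module $\fM$ with a \emph{stratification}, that is, an isomorphism $p_1^*\fM\cong p_2^*\fM$ over $A^{(1)}$ satisfying the cocycle condition over $A^{(2)}$.

\begin{defn}
A prism $(B,I)\in\X_\prism$ is \emph{flat} if it receives a flat map of prisms from a chart. Let $B$ be a flat prism lying over a chart $\Spf R$. A \emph{lift} is a ring map $f:A\to B$ with $f(E)B=I$ that induces the structure map $R\to B/I$. It need not commute with $\phi$.
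\end{defn}

Every lift is flat by (A2), since $f(E)$ is a nonzerodivisor and $B/I$ is $p$-completely flat over $R$.

The quasi-syntomic site $\X_{\mathrm{qsyn}}$ has a basis of quasi-regular semiperfectoid (qrsp) rings $S$. Each of them has an initial prism $(\prism_S,I)$, and $S\to\prism_S/I$ is $p$-completely faithfully flat. For any bounded prism $B$, every quasi-syntomic cover of $B/I$ is refined by the reduction of a cover of $B$ \cite[Propositions 7.2, 7.10, 7.11]{BS1}. The rings $\prism_S$ define a sheaf $\cO^{\mathrm{pris}}$, with ideals $\cI$ and $\cN^i=\phi^{-1}(\cI^i)$. A completed crystal on $\X_{\mathrm{qsyn}}$ is an $\cO^{\mathrm{pris}}$-module whose values on qrsp rings satisfy the conditions above. The following is standard; compare \cite[Proposition 2.14]{BS2}.

\begin{lem}\label{qsyn}
Setting $\cM(S)=\cM(\prism_S)$ identifies completed crystals on $\X_\prism$ with completed crystals on $\X_{\mathrm{qsyn}}$.
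\end{lem}

\begin{proof}
We may work over a chart. By the refinement property, $S\mapsto\cM(\prism_S)$ is a sheaf, and every prism has a cover $B$ that receives a map from some $\prism_S$. To construct the inverse, put $\cM(B)=\cM(S)\hot_{\prism_S}B$ for such $B$. Two choices $S,S'$ are compared through $\prism_{S\hot_RS'}$, which is the coproduct of $\prism_S$ and $\prism_{S'}$. Triple coproducts show that these comparisons are transitive. Flat descent then defines $\cM$ on all prisms.
\end{proof}

\subsection{Preliminaries on the crystalline site}\label{sec-cris}

For a flat prism $(B,I)$, let $B^{\pd}$ be the $p$-adic completion of $B[I^m/m!:m\geq0]\subset B[1/p]$. It is $p$-torsion free and inherits a Frobenius lift. By flatness, any lift gives an identification $B^{\pd}=B\hot_{\fS}\cS$. Let $J^{[i]}$ be the closed ideal generated by the $I^m/m!$ with $m\geq i$, and put $J=J^{[1]}$. Then
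\begin{equation}\label{basic}
B^{\pd}/J^{[i]}=B/I^i\quad(i\leq p),\qquad \phi(J^{[p]})\subset p^{p-1}B^{\pd}.
\end{equation}
The inclusion holds because $\phi(E^m/m!)=c^mp^m/m!$ and $m-\frac{m-1}{p-1}\geq p-1$ for $m\geq p$.

We write $D=A^{\pd}$. The ring $D/p$ is free over $A/(p,E^p)$, with basis $E^{pm}/(pm)!$, $m\geq 0$. Hence the Frobenius map $\phi:R/p\to D/p$ is faithfully flat.

A \emph{PD-frame} is a $p$-complete, $p$-torsion free ring $T$ with a Frobenius lift, a PD-ideal $J_T$ containing $p$, and a map $\Spec(T/J_T)\to\X$. Examples are the rings $B^{\pd}$ and the crystalline self-products $D^{(\bullet)}$ of $D$. If $T$ lies over a chart, its coproduct with $D$ is a completed PD-polynomial algebra over $T$.

We regard a PD-frame as an object $(T,(p))$ of $\X_\prism$ by means of the $p$-th power map $T/J_T\to T/p$. For a flat prism $B$, the composite
\[\sigma:B\xrightarrow{\ \phi\ }B\longrightarrow B^{\pd}\]
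is then a map of prisms over $\X$, and it is functorial in $B$.

By a \emph{crystalline $F$-crystal} we mean a crystal $\cE$ in quasi-coherent modules on the crystalline site of $\X/p$ over $\Z_p$, with a map from its Frobenius pullback to $\cE$. Over a chart, a crystal is the same as a $p$-complete $D$-module $M$ with a stratification over $D^{(\bullet)}$, or with an integrable, topologically quasi-nilpotent connection $\nabla=\sum_{i=0}^n\nabla_i\,dt_i$ (see \cite[Theorem 6.6]{BO} and \cite[Tag 07JH]{St}). The Frobenius structure is a horizontal $\phi$-linear map $\varphi:M\to M$.

For two lifts $f,g:A\to B$, the modules $f^*M:=M\hot_{D,f}B^{\pd}$ and $g^*M$ are both identified with $\cE(B^{\pd})$. The resulting isomorphism is given by Taylor's formula
\begin{equation}\label{taylor}
\epsilon_{f,g}(x\otimes1)=\sum_\nu\nabla^\nu(x)\otimes\prod_{i=0}^n\frac{(f(t_i)-g(t_i))^{\nu_i}}{\nu_i!}.
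\end{equation}
It commutes with Frobenius if $f$ and $g$ do.

\section{The category $\MF$}\label{sec-MF}

Fix a chart. Let $M$ be a $p$-torsion free module over $D$, or more generally over $B^{\pd}$, with a $\phi$-linear endomorphism $\varphi$. We write $\Phi=\phi(E)^{-a}\varphi:M\to M[1/p]$. Since $a\leq p-2$, the inclusion in \eqref{basic} gives
\begin{equation}\label{key}
\Phi(J^{[p]}M)\subset pM.
\end{equation}

\begin{defn}\label{def-MF}
A \emph{Breuil module} is a $D$-module $M$ with a submodule $\Fil^aM$ and a $\phi$-linear endomorphism $\varphi$, subject to the following conditions.
\begin{itemize}
\item[(B1)] $M$ is finitely generated, $p$-complete and $p$-torsion free, and $M/p$ is flat over $\cS/p$.
\item[(B2)] $J^{[a]}M\subset\Fil^aM$, and $Q(M):=M/\Fil^aM$ is $p$-torsion free.
\item[(B3)] $\Phi(\Fil^aM)\subset M$, and $\Phi$ induces an isomorphism $G(M)\otimes_{R/p,\phi}D/p\cong M/p$, where
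\[G(M):=\Fil^aM\big/\big((p,J)\Fil^aM+J^{[p]}M\big).\]
\end{itemize}
An object of $\MFa(A)$ is a Breuil module with an integrable, topologically quasi-nilpotent connection for which $\varphi$ is horizontal and $E\nabla_i(\Fil^aM)\subset\Fil^aM$ for all $i$. Morphisms are the $D$-linear maps that respect all structures.
\end{defn}

The modules $M/J^{[p]}M$, $Q(M)$ and $G(M)$ are finite over the noetherian ring $A$. In particular $J^{[p]}M$ and $\Fil^aM$ are closed in $M$.

\begin{rmk}\label{reading1}
The definition in \cite[\S 3]{W} is phrased in terms of $\Phi^a=p^{-a}\varphi|_{\Fil^aM}$, from which one recovers $\varphi(x)=c^{-a}\Phi^a(E^ax)$. Its horizontality condition says that the $\phi$-linear map $\nabla\varphi-(\varphi\otimes d\phi)\nabla$ vanishes on $\Fil^aM$. This is equivalent to its vanishing on $M$, since $E^aM\subset\Fil^aM$. We have made two conventions explicit.

First, flatness of the complete module $M$ over $\cS$ means flatness modulo every $p^j$, as in (B1). This is also the form in which it is obtained in \cite[\S 5.2]{W}.

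Second, \cite{W} writes $\Fil^aM/J\Fil^aM$ in condition (B3), without the term $J^{[p]}M$. That condition implies ours by \eqref{key}, but it fails for the module $(D,J,\phi)$ of $\Z_p(1)$ with $a=1$: the element $E^p/p!$ is nonzero in $J/(p,J)J$, and $\Phi$ kills it modulo $p$. So the extra term is needed for Corollary \ref{cor-intro} to hold.
\end{rmk}

Let $M$ be a Breuil module and $f:A\to B$ a lift. The module $Q(M)\otimes_{A,f}B$ is complete by (A2), and we put
\[\Fil^a(f^*M)=\ker\big(f^*M\twoheadrightarrow Q(M)\otimes_{A,f}B\big).\]
This is the closure of the submodule generated by $\Fil^aM$.

\begin{prop}\label{griffiths}
Let $M$ be a Breuil module with an integrable, topologically quasi-nilpotent connection. The following are equivalent.
\begin{enumerate}
\item $E\nabla_i(\Fil^aM)\subset\Fil^aM$ for all $i$.
\item For all lifts $f,g:A\to B$, the map $\epsilon_{f,g}$ identifies $\Fil^a(f^*M)$ with $\Fil^a(g^*M)$.
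\item Statement 2 holds for the projections $p_1,p_2:A\to A^{(1)}$.
\end{enumerate}
\end{prop}

\begin{proof}
Put $Q=Q(M)$ and $y_i=(f(t_i)-g(t_i))/g(E)\in B$. The terms of \eqref{taylor} with $|\nu|\geq p$ lie in $J^{[p]}g^*M$. So the image of $\epsilon_{f,g}(x\otimes1)$ in $Q\otimes_{A,g}B$ is
\begin{equation}\label{taylor2}
\sum_{|\nu|<p}\big[E^{|\nu|}\nabla^\nu x\big]\otimes y^\nu/\nu!.
\end{equation}
Assume 1. The identity $E^{j+1}\nabla_i=E\nabla_i\circ E^j-j\,\partial_i(E)E^j$ shows inductively that $E^{|\nu|}\nabla^\nu$ preserves $\Fil^aM$. Hence \eqref{taylor2} vanishes for $x\in\Fil^aM$. This gives one inclusion in 2, and the other follows by symmetry. Clearly 2 implies 3.

Assume 3. We isolate the linear term of \eqref{taylor2}. Let $\tilde A$ be the $p$-adic completion of $A[E/p]$. It is noetherian and has no $p$- or $E$-torsion. The map $\phi$ extends to it, and $c=\phi(E/p)=\delta(E)+p^{p-1}(E/p)^p$ is a unit there. Form the square-zero extension
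\[C=A\oplus\bigoplus_{i=0}^n\tilde A\,\omega_i,\qquad\phi(\omega_i)=c^{-1}t_i^{p-1}E\,\omega_i.\]
Since $E\in p\tilde A$, this $\phi$ lifts Frobenius. The ring $C$ is $(p,E)$-complete and has no $p$- or $E$-torsion, and $C/E$ has bounded $p$-power torsion because $\tilde A$ is noetherian. So $(C,E)$ is a bounded prism over $(A,E)$.

The ring map $b\mapsto b+\sum_iE\,\partial_i(b)\,\omega_i$ from $A$ to $C$ commutes with $\phi$, because $\phi(E\omega_i)=pt_i^{p-1}E\omega_i$. It agrees with the inclusion modulo $E$. We obtain a map $A^{(1)}\to C$ that restricts to this map on the first factor and to the inclusion on the second. It sends $y_i$ to $\omega_i$. For $x\in\Fil^aM$, the vanishing of \eqref{taylor2} therefore gives $[E\nabla_ix]\otimes1=0$ in $Q\otimes_A\tilde A$ for every $i$.

Finally, the image of $A[E/p]\to(A/E^a)[1/p]$ lies in the $p$-complete module $p^{-a}(A/E^a)$, so this map extends to $\tilde A$. Hence $[E\nabla_ix]$ vanishes in $Q[1/p]$, and it vanishes in $Q$ by (B2).
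\end{proof}

If $\Spf R'\subset\Spf R$ are charts, then lifts $g:A\to A'$ exist because $A$ is formally smooth over $\fS$.

\begin{defn}\label{def-global}
An object of $\MFa(\X)$ is a crystalline $F$-crystal $\cE$ together with, for every chart, a submodule $\Fil^a\cE(D)$ that makes $\cE(D)$ an object of $\MFa(A)$. For charts $\Spf R'\subset\Spf R$ and a lift $g:A\to A'$, we require that $g^*\cE(D)\cong\cE(D')$ identifies the filtrations.
\end{defn}

By Proposition \ref{griffiths}, the last condition does not depend on $g$. This is the category obtained by gluing in \cite[\S 3]{W}. The formula given there for a change of Frobenius lift expresses that $\varphi$ is a map of crystals.

\section{Divided prismatic $F$-crystals}\label{sec-div}

\subsection{Completed prismatic $F$-crystals}

\begin{defn}
A \emph{Breuil--Kisin module} over a chart $A$ is a finite, $\fS$-flat $A$-module $\fM$ with an injective linear map $\varphi_{\fM}:\phi^*\fM\to\fM$ whose cokernel is killed by $E^a$. A Breuil--Kisin module over a flat prism $B$ is a pair obtained from such a module by base change along some map of prisms $A\to B$.

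The category $\CR(\X)$ consists of the completed crystals $\cM$ with a $\phi$-linear endomorphism $\varphi$ such that $\cM(A)$ is a Breuil--Kisin module for every chart.
\end{defn}

It suffices to test the condition on charts that cover $\X$. Indeed, by (A1) it is preserved by flat base change and detected by faithfully flat base change. For charts $\Spf R'\subset\Spf R$ there is a cover $A'\to B$ with a map of prisms $A\to B$, and the latter is flat. So the condition passes from $A$ to $A'$, and it is Zariski local.

\begin{rmk}\label{dlms}
This is the category of \cite[Definition 1.1]{DLMS} and \cite[\S 4.1]{W}. There $\fM$ is required to be torsion free and saturated, which implies $\fS$-flatness by (A1). Conversely, let $\fM$ be as above and put $N=\fM[1/E]/p$. Since $\phi^*N\cong N$, each Fitting ideal of $N$ equals its Frobenius power and is therefore idempotent. So $N$ is projective, and hence the $p$-torsion free module $\fM[1/E]^\wedge_p$ is projective over $A[1/E]^\wedge_p$. As $\fM/p$ embeds in $N$, the module $\fM$ embeds in $\fM[1/E]^\wedge_p$ with $p$-torsion free cokernel. These are the conditions of \cite{DLMS}.
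\end{rmk}

\subsection{Divided crystals}

A module $N$ over $\prism_S$ is \emph{saturated} if it has no $p$- or $I$-torsion and $N=N[1/p]\cap N[1/I]$. Equivalently, $p$ and a generator of $I$ form a regular sequence on $N$ in both orders.

\begin{defn}\label{def-div}
An object of $\DivCR(\X)$ is a completed crystal $\cG$ on $\X_{\mathrm{qsyn}}$ with saturated values on qrsp rings, together with a submodule $\Fil^a\cG\supset\cN^a\cG$ and a $\phi$-linear map $\Phi^a:\Fil^a\cG\to\cG$, such that
\begin{itemize}
\item[(D1)] $\Phi^a$ does not extend to a larger submodule of $\cG$;
\item[(D2)] the linearization $\phi^*\Fil^a\cG/(\cI\text{-power torsion})\to\cG$ is an isomorphism.
\end{itemize}
\end{defn}

Recall that the Breuil--Kisin twist $\cO\{1\}$ is an invertible crystal with $\phi^*\cO\{1\}\cong\cI^{-1}\cO\{1\}$ \cite[Example 4.5]{BS2}.

\begin{rmk}\label{reading2}
The torsion in (D2) is not mentioned in \cite[Definition 4.2.1]{W}. It vanishes for modules over a perfect prism. In general it has to be discarded if $(\cO\{1\},\cN^1\{1\})$ is to be an object, as it is in \cite[Example 4.2.2]{W}. Indeed, an isomorphism $\phi^*\cN^1\cong\cI$ would force $\cN^1/\cN^2$ to have rank one, whereas its value on $S$ is the completed shifted cotangent complex of $S$ over $\Z_p$, whose rank is usually larger.
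\end{rmk}

\begin{prop}\label{div}
The functor $(\cM,\varphi)\mapsto\big(\cM\{a\},\ \varphi^{-1}(\cI^a\cM)\{a\},\ \varphi\{a\}\big)$ is an equivalence from $\CR(\X)$ to $\DivCR(\X)$.
\end{prop}

\begin{proof}
We use Lemma \ref{qsyn} and work over a chart. Let $\cM$ be a completed crystal and put $\fM=\cM(A)$. Let $R_\infty$ be the perfectoid cover of $R$ obtained by extracting all $p$-power roots of $\pi,t_1,\dots,t_n$, so that $\prism_{R_\infty}$ is the perfection of $A$. Put $\xi=\phi^{-1}(E)\in\cN^1(R_\infty)$. Call a qrsp object $S$ \emph{large} if it lies over $R_\infty$. Every qrsp $S$ has the large cover $S\hot_RR_\infty$. For large $S$, the map $A\to\prism_S$ is flat, it is faithfully flat if $S$ covers $R$, and $\cM(S)=\fM\otimes_A\prism_S$. This follows from (A2) and \S\ref{sec-pris}.

\emph{Saturation.} By (A1), $\fM$ is $\fS$-flat if and only if $\cM(S)$ is saturated for all large $S$. In that case every qrsp value is saturated, since by the sheaf property it is the kernel of a map between saturated modules. Twisting does not affect this condition, and we assume it from now on.

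\emph{Frobenius.} After untwisting, a pair $(\Fil^a,\Phi^a)$ on $\cM\{a\}$ becomes a submodule $\cF\supset\cN^a\cM$ with a $\phi$-linear map $\varphi:\cF\to\cI^a\cM$. As $\cM$ has no $\cI$-torsion, $\varphi$ has a unique $\phi$-linear extension, with values in $\cM$, to any larger submodule. It is given locally by $x\mapsto E^{-a}\varphi(\xi^ax)$. So $\varphi$ extends to an endomorphism of $\cM$, and (D1) says that $\cF=\varphi^{-1}(\cI^a\cM)$. Pairs satisfying (D1) are therefore the same as $\phi$-linear endomorphisms of $\cM$, compatibly with morphisms.

\emph{Height.} It remains to show that (D2) holds if and only if $\varphi_{\fM}$ is injective with cokernel killed by $E^a$. Over $R_\infty$ we have $\xi^a\cM\subset\cF$, so $E^a$ kills the kernel and cokernel of $\phi^*\cF\to\phi^*\cM$.

Assume (D2). Then, over $R_\infty$, the map $\phi^*\cM\to\cM$ has $E$-power torsion kernel, and its cokernel is killed by $E^a$. By faithful flatness the same holds for $\varphi_{\fM}$. Its kernel vanishes because $\phi^*\fM$ is $\fS$-flat.

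Conversely, let $\fM$ be a Breuil--Kisin module. Then $\phi^*\cM\to\cM$ is injective by flatness, so $\phi^*\cF\to\cI^a\cM$ has $\cI$-power torsion kernel. Since $\phi$ is bijective on $\prism_{R_\infty}$, every element of $E^a\cM(R_\infty)$ has the form $\varphi(x)$, and then $x\in\cF(R_\infty)$. These elements generate $E^a\cM(S)$ for all large $S$, which gives surjectivity.
\end{proof}

\section{The category $\MF$ and prismatic $F$-crystals}\label{sec-main}

\subsection{The functor from prismatic $F$-crystals to $\MF$}

\begin{constr}\label{constr-D}
Let $\fN$ be a Breuil--Kisin module over a flat prism $B$, and write $E$ also for a chosen generator of $I$. Put $L=\phi^*\fN$. Define $\psi=E^a\varphi_{\fN}^{-1}:\fN\to L$ and
\[\Fil^aL=\varphi_{\fN}^{-1}(I^a\fN)=\psi(\fN)\supset I^aL.\]
Let $M=\DD(\fN)$ be the module $L\hot_BB^{\pd}=\fN\hot_{B,\sigma}B^{\pd}$ with the induced Frobenius $\varphi$. It is generated by the image of $L$. By \eqref{basic} and (A2) we have
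\begin{equation}\label{decomp}
M=L+J^{[p]}M,\qquad M/J^{[p]}M=L/I^pL.
\end{equation}
Let $\Fil^aM=\Fil^aL+J^{[p]}M$, which is the preimage of $\Fil^aL/I^pL$. On $L$ the Frobenius is $\varphi(l)=1\otimes\varphi_{\fN}(l)$, so
\begin{equation}\label{phipsi}
\Phi(\psi(x))=1\otimes x\qquad(x\in\fN).
\end{equation}
\end{constr}

\begin{lem}\label{is-breuil}
If $\fM$ is a Breuil--Kisin module over $A$, then $M=\DD(\fM)$ is a Breuil module. For a map $f:A\to B$ of flat prisms we have $\DD(f^*\fM)=f^*M$, including the filtrations.
\end{lem}

\begin{proof}
Condition (B1) holds because $M=L\hot_{\fS}\cS$ with $L$ flat over $\fS$. The map $\varphi_{\fM}$ embeds $Q(M)=L/\Fil^aL$ in $\fM/E^a$, which gives (B2). By \eqref{key} and \eqref{phipsi}, $\Phi$ maps $\Fil^aM$ into $M$. Since $E^pL\subset E\Fil^aL$, the map $\psi$ identifies $\fM/(p,E)$ with $G(M)$. By \eqref{phipsi}, the map in (B3) then becomes the identity of $\fM\otimes_{A,\sigma}D/p$. The last claim holds because $Q(M)=\coker\psi$ commutes with base change.
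\end{proof}

\begin{constr}\label{realization}
Let $\cM\in\CR(\X)$. We recall its crystalline realization; compare \cite[\S 4]{BS2} and \cite[\S 1]{IKY}. Over a chart, $\cM(D^{(\bullet)})$ is a stratified module with Frobenius, so it defines a crystalline $F$-crystal $\cE$. If a PD-frame $T$ receives a map of PD-frames from $D$, then $\cE(T)=\cM(T)$. This identification does not depend on the map, since any two such maps factor through $D^{(1)}$. It extends to every PD-frame $T$ over the chart, by flat descent from the coproduct of $T$ and $D$. These functorial identifications determine $\cE$ up to unique isomorphism, so the local crystals glue over $\X$.

Using the map $\sigma$, we obtain identifications
\begin{equation}\label{real}
\cE(B^{\pd})=\cM(B^{\pd})=\DD(\cM(B)),
\end{equation}
which are functorial in the flat prism $B$. In particular, \emph{$\DD$ takes the stratification of $\cM(A)$ to the Taylor isomorphism $\epsilon_{p_1,p_2}$ of $\cE$.} We give $\cE(D)=\DD(\cM(A))$ the filtration of Construction \ref{constr-D}, and we denote the result by $\DD(\cM)$.
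\end{constr}

\begin{lem}
$\DD(\cM)$ is an object of $\MFa(\X)$.
\end{lem}

\begin{proof}
By Lemma \ref{is-breuil}, $M=\cE(D)$ is a Breuil module. The map $\epsilon_{p_1,p_2}$ comes from an isomorphism of Breuil--Kisin modules, so it identifies the filtrations. By Proposition \ref{griffiths}, $M$ lies in $\MFa(A)$.

Let $g:A\to A'$ be a lift as in Definition \ref{def-global}, and put $M'=\cE(D')$. Choose a cover $h:A'\to B$ and a map of prisms $f:A\to B$. Inside $\cE(B^{\pd})$ we have
\[\Fil^a(h^*M')=\Fil^a\DD(\cM(B))=\Fil^a(f^*M)=\Fil^a((hg)^*M),\]
by Lemma \ref{is-breuil} and Proposition \ref{griffiths}. So the quotients $Q(M')$ and $Q(M)\otimes_{A,g}A'$ of $M'/J^{[p]}M'$ agree after the faithfully flat base change $h$. Hence they agree.
\end{proof}

We now prove the main theorem, using two statements about modules that are established in \S\ref{sec-compare}.

\begin{thm}\label{main}
Let $\X$ be a smooth $p$-adic formal scheme over $\cO_K$ and let $0\leq a\leq p-2$. The functor $\cG\mapsto\DD(\cG\{-a\})$ is an equivalence
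\[\DivCR(\X)\xrightarrow{\ \sim\ }\MFa(\X).\]
It does not depend on a choice of charts, and it commutes with restriction to open subschemes.
\end{thm}

\begin{proof}
The last sentence holds by construction. By Proposition \ref{div}, we must show that $\DD$ is an equivalence on $\CR(\X)$. First let $\X=\Spf R$ be a chart, and consider the functor from $\CR(\X)$ to $\MFa(A)$.

\emph{Full faithfulness.} By Proposition \ref{ff} over $A$, a map of Breuil modules $\DD(\fM)\to\DD(\fM')$ comes from a unique map $\fM\to\fM'$. If the former is horizontal, it commutes with $\epsilon_{p_1,p_2}$. The latter then commutes with the stratifications, because $\DD$ is faithful over $A^{(1)}$.

\emph{Essential surjectivity.} Let $(M,\nabla)\in\MFa(A)$. By Proposition \ref{es} we may write $M=\DD(\fM)$. The Taylor isomorphism
\[\epsilon_{p_1,p_2}:\DD(p_1^*\fM)\longrightarrow\DD(p_2^*\fM)\]
commutes with Frobenius, and it identifies the filtrations by Proposition \ref{griffiths}. By Proposition \ref{ff} over $A^{(1)}$, it comes from an isomorphism $p_1^*\fM\cong p_2^*\fM$ of Breuil--Kisin modules. This satisfies the cocycle condition because $\DD$ is faithful over $A^{(2)}$. We obtain an object $\cM\in\CR(\X)$.

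We must check that $\DD(\cM)$ has the given connection. Let $\eta$ and $\eta'$ be the stratifications of $M$ over $D^{(1)}$ defined by $\nabla$ and by $\DD(\cM)$. By construction they agree after base change along $\iota:D^{(1)}\to(A^{(1)})^{\pd}$. The two composites $A\xrightarrow{\sigma}D\rightrightarrows D^{(1)}$ define a map of prisms $A^{(1)}\to D^{(1)}$. It sends $I$ into $(p)$, so it extends to a map $\tau:(A^{(1)})^{\pd}\to D^{(1)}$. The composite $\tau\iota$ agrees with $\phi$ on both copies of $A$, and therefore equals $\phi$. Thus $\phi^*\eta=\phi^*\eta'$. Both stratifications commute with Frobenius, so they agree on the submodule generated by the image of $\varphi$. That submodule contains $p^a$ times the source. Their target is a completed direct sum of copies of $M$, hence $p$-torsion free. So $\eta=\eta'$.

\emph{Gluing.} For a chart, evaluation $\MFa(\Spf R)\to\MFa(A)$ is fully faithful, since the crystal and all its filtrations are determined by the value on $D$. So $\DD:\CR(\Spf R)\to\MFa(\Spf R)$ is an equivalence. The charts form a basis of $\X$, completed $F$-crystals glue, and morphisms glue in both categories. The theorem follows for general $\X$.
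\end{proof}

\begin{proof}[Proof of Corollary \ref{cor-intro}]
By Remark \ref{dlms} and \cite[Theorem 1.3 and \S 3.4]{DLMS}, the contravariant \'etale realization $T$ is an anti-equivalence from $\CR(\X)$ to the crystalline $\Z_p$-local systems with Hodge--Tate weights in $\{0,\dots,a\}$. So $\cM\mapsto T(\cM)^\vee(a)$ is an equivalence onto the same category. Now apply Theorem \ref{main}.
\end{proof}

\subsection{Comparing Breuil--Kisin modules with Breuil modules}\label{sec-compare}

This section contains only semilinear algebra. It does not involve crystals or connections.

\begin{prop}\label{ff}
Let $\fN$ and $\fN'$ be Breuil--Kisin modules over a flat prism $B$. Every $B^{\pd}$-linear map $h:\DD(\fN)\to\DD(\fN')$ that respects $\Fil^a$ and $\varphi$ comes from a unique morphism $\fN\to\fN'$.
\end{prop}

\begin{proof}
We use the notation of Construction \ref{constr-D}. We first show that $L$ embeds in $M$ as a $p$-adically closed submodule. View $B$ as an $\fS$-algebra through a map $A\to B$ along which $\fN$ arises. Then $L$ is $\fS$-flat and $(p,I)$-complete, by (A1) and (A2). The ideals $\mathfrak a_j=\fS\cap p^j\cS$ contain $(p,E^p)^j$ and have zero intersection. By Chevalley's lemma they define the $(p,E)$-adic topology of the complete local ring $\fS$. By flatness,
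\[L/\mathfrak a_jL\longrightarrow L\otimes_{\fS}\cS/p^j=M/p^jM\]
is injective. So $M$ induces the $(p,I)$-adic topology on $L$, and $L$ is separated and complete for it. This proves the claim. The same holds for $L'\subset M'$.

Next we show by induction on $j$ that
\[h(L)\subset L'+p^jM'.\]
This is trivial for $j=0$. If it holds for $j$, then $h(L)\subset L'+p^jJ^{[p]}M'$ by \eqref{decomp}. Since $J^{[p]}M'\subset\Fil^aM'$ and $L'\cap\Fil^aM'=\Fil^aL'$, it follows that
\[h(\Fil^aL)\subset\Fil^aL'+p^jJ^{[p]}M'.\]
Apply $\Phi$. By \eqref{phipsi}, $\Phi(\Fil^aL)$ generates $L$ over $B$, and $\Phi(\Fil^aL')\subset L'$. So \eqref{key} gives $h(L)\subset L'+p^{j+1}M'$.

As $L'$ is closed, we get $h(L)\subset L'$, and hence $h(\Fil^aL)\subset\Fil^aL'$. So there is a unique linear map $g:\fN\to\fN'$ with $\psi'g=h\psi$. Applying $\Phi$ to this equation shows that $h|_L=\phi^*g$. The equation then says that $g$ is a morphism of Breuil--Kisin modules, and $\DD(g)=h$. Any morphism that induces $h$ satisfies the same equation, so it equals $g$.
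\end{proof}

Call a morphism of Breuil modules a \emph{strict surjection} if it is surjective both on the modules and on $\Fil^a$.

\begin{lem}\label{cover}
For every Breuil module $M$ there is a strict surjection $\DD(\fP)\to M$, where $\fP$ is a Breuil--Kisin module that is free over $A$.
\end{lem}

\begin{proof}
Choose a row $m=(m_1,\dots,m_r)$ of generators of $M$ and a diagonal matrix $\Lambda$ with entries in $\{1,E^a\}$, such that the entries of $m\Lambda$ lie in $\Fil^aM$ and generate it modulo $J^{[p]}M$. For instance, list generators of $M$ with entry $E^a$, followed by lifts of generators of the finite $A$-module $\Fil^aM/J^{[p]}M$ with entry $1$. Since $(p,J)$ lies in the Jacobson radical of $D$, these conditions depend only on $m$ modulo $J^{[p]}M$. By (B3), they imply that $\Phi(m\Lambda)$ generates $M$.

If $x$ and $y$ are generating rows of the same length, one can pass from $(x,0)$ to $(x,y)$, to $(0,y)$ and to $(y,0)$ by invertible matrices. So, after appending zeros to $m$ and ones to the diagonal of $\Lambda$, we may assume that $m=\Phi(m\Lambda)U$ with $U\in\GL_r(D)$.

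We now modify $m$ so that $U$ has entries in $A$. We construct rows $m^{(j)}\equiv m$ modulo $J^{[p]}M$ such that
\[m^{(j)}=\Phi(m^{(j)}\Lambda)\,(V_j+p^jZ_j),\]
where $V_j\in\GL_r(A)$ and $Z_j$ has entries in $J^{[p]}$. For $j=0$, take $m^{(0)}=m$ and decompose $U$ using $D=A+J^{[p]}$. The matrix $V_0$ is invertible because it is invertible modulo $E^p$.

Given $m^{(j)}$, put $b=\Phi(m^{(j)}\Lambda)$ and
\[m^{(j+1)}=bV_j=m^{(j)}-p^jbZ_j.\]
By \eqref{key}, $\Phi(m^{(j+1)}\Lambda)\equiv b$ modulo $p^{j+1}M$. As $b$ generates $M$, this row equals $b(1+p^{j+1}Y)$ for a matrix $Y$ over $D$. Hence
\[m^{(j+1)}=\Phi(m^{(j+1)}\Lambda)\,(1+p^{j+1}Y)^{-1}V_j.\]
Using $D=A+J^{[p]}$ again, we write $(1+p^{j+1}Y)^{-1}V_j=V_{j+1}+p^{j+1}Z_{j+1}$ with $V_{j+1}\equiv V_j$ modulo $p^{j+1}A$. This completes the induction. The sequences $m^{(j)}$ and $V_j$ converge $p$-adically, and $J^{[p]}M$ is closed. Replacing $m$ by the limit, we get
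\[m=\Phi(m\Lambda)V,\qquad V\in\GL_r(A).\]

Let $\fP=A^r$, with basis $e=(e_1,\dots,e_r)$ and $\varphi_{\fP}(1\otimes e)=e\,E^a\Lambda^{-1}V^{-1}$. This is a Breuil--Kisin module, and $\psi(e)=(1\otimes e)V\Lambda$. Define $q:\DD(\fP)\to M$ by $q(1\otimes e)=\Phi(m\Lambda)$. Then $q$ is surjective and $q(\psi(e))=m\Lambda$, so $q$ maps $\Fil^a\DD(\fP)$ onto $\Fil^aM$. By \eqref{phipsi}, the $\phi$-linear map $q\varphi-\varphi q$ vanishes on $\psi(e)$. The span of $\psi(e)$ contains $E^a\DD(\fP)$ and $M$ is $p$-torsion free, so $q\varphi=\varphi q$.
\end{proof}

\begin{lem}\label{kernel}
Let $P\to M$ be a strict surjection of Breuil modules, with kernel $N$. Then $N$ is a Breuil module, with $\Fil^aN=N\cap\Fil^aP$.
\end{lem}

\begin{proof}
Since $M$ is $p$-torsion free and $p$-complete, $N$ is $p$-complete and the sequence $0\to N/p\to P/p\to M/p\to0$ is exact. Hence $N/p$ is flat over $\cS/p$. By (B3), $M/p$ is the base change of a finite module over the noetherian ring $R/p$, so it is finitely presented. Therefore $N/p$ is finitely generated, and so is $N$. This proves (B1). By strictness, $0\to Q(N)\to Q(P)\to Q(M)\to0$ is exact, which gives (B2).

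Clearly $\Phi(\Fil^aN)\subset N$. As $\phi:R/p\to D/p$ is flat, (B3) follows from the five lemma once we know that
\begin{equation}\label{G-exact}
0\to G(N)\to G(P)\to G(M)\to0
\end{equation}
is exact. For $X\in\{N,P,M\}$ put
\[\overline X=X/(p,J^{[p]})X=X/p\otimes_{\cS/p}\fS/(p,E^p),\qquad F_X=\ker\big(\overline X\twoheadrightarrow Q(X)/p\big).\]
Since $Q(X)$ is $p$-torsion free, $F_X=\Fil^aX/(p\Fil^aX+J^{[p]}X)$, and so $G(X)=F_X/EF_X$. The modules $\overline X$ form a short exact sequence by flatness, and the modules $Q(X)/p$ do so by (B2). Hence the modules $F_X$ form one as well.

Because $\overline X$ is flat over $\fS/(p,E^p)$, the kernel of $E$ on $\overline X$ is $E^{p-1}\overline X$. This is contained in $F_X$, so it is also the kernel of $E$ on $F_X$. The map $E^{p-1}\overline P\to E^{p-1}\overline M$ is surjective. So the snake lemma for multiplication by $E$ gives \eqref{G-exact}.
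\end{proof}

\begin{prop}\label{es}
Every Breuil module $M$ is isomorphic to $\DD(\fM)$ for a Breuil--Kisin module $\fM$ over $A$.
\end{prop}

\begin{proof}
Put $N_0=M$. Lemmas \ref{cover} and \ref{kernel} give exact sequences of Breuil modules
\[0\to N_{i+1}\to\DD(\fP_i)\to N_i\to0\qquad(i=0,1,2),\]
in which the $\fP_i$ are free and the surjections are strict. By Proposition \ref{ff}, the complex obtained by splicing them comes from a complex $\fP_2\to\fP_1\to\fP_0$ of Breuil--Kisin modules. Let $\fM=\coker(\fP_1\to\fP_0)$. It inherits maps $\varphi_{\fM}:\phi^*\fM\to\fM$ and $\psi:\fM\to\phi^*\fM$, both of whose composites are multiplication by $E^a$.

By (B1), the three sequences stay exact after applying $-\otimes_{\cS}k$. So the complex
\[\phi^*\fP_\bullet\otimes_{\fS}k=\DD(\fP_\bullet)\otimes_{\cS}k\]
is exact in degree $1$. Adding a free summand in degree $2$ turns $\phi^*\fP_\bullet$ into the beginning of a free resolution of $\phi^*\fM$ over $A$. Since $A$ is $\fS$-flat, $\Tor_1^{\fS}(\phi^*\fM,k)$ is therefore a quotient of $H_1(\phi^*\fP_\bullet\otimes_{\fS}k)=0$. By (A1), both $\phi^*\fM$ and $\fM$ are $\fS$-flat. In particular $\psi\varphi_{\fM}=E^a$ is injective, so $\fM$ is a Breuil--Kisin module.

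By right exactness, $\phi^*\fM\otimes_AD=\coker(\DD(\fP_1)\to\DD(\fP_0))=M$. This module is already complete, so $\DD(\fM)=M$. The Frobenius maps and the filtrations agree, because on both sides they are induced from $\DD(\fP_0)$.
\end{proof}

\end{document}
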